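# Optimal Bayesian phase estimation with low-depth circuits and two rounds of single-qubit measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Logarithmic-depth circuits with adaptive single-qubit measurements have been shown numerically to approach the optimal Bayesian phase sensitivity up to a constant overhead. We remove this overhead and determine how much adaptivity is needed to do so. Two rounds of single-qubit measurements on a logarithmic-depth state asymptotically attain the optimal quantum interferometer, uniformly over all Gaussian prior widths. One round cannot do this, whatever the initial state. For priors much wider than $1/N$, where $N$ is the number of atoms, the scheme is explicit and its only feed-forward is one global rotation. For widths between $1/N$ and $1/\sqrt N$, it reaches the $\pi$-corrected Heisenberg limit with no feed-forward.

## Introduction

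The benchmark for single-shot phase estimation with $N$ atoms is the optimal quantum interferometer (OQI), the smallest Bayesian mean squared error (BMSE) over all states, measurements and estimators [2]. For a prior much wider than $1/N$, and in the absence of phase slips, its root error approaches the $\pi$-corrected Heisenberg limit $\pi/N$ [3].

Direkci, Finkelstein, Endres and Gefen [1] asked whether shallow circuits can reach this benchmark for every prior width. They used products of Greenberger-Horne-Zeilinger (GHZ) states, measured one after another in adaptively chosen bases. At a prior width of $0.7$ rad, they found numerically an overhead of $1.56$ in the root error. They identified the adaptive readout as an experimental challenge and asked what is lost without it.

There are other ways to remove the overhead for wide priors, but those we know of use a number of measurement rounds that grows with $N$. Each round requires a midcircuit measurement while the remaining atoms stay coherent.

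Here we prove that **two rounds are necessary and sufficient** to attain the OQI asymptotically for all Gaussian prior widths. Sufficiency holds with depth $O(\log N)$ and no ancillas. Necessity holds against arbitrary entangled states and ancillas. All results are analytical and concern noiseless circuits at large $N$.

## Results

### Formulation

The atoms evolve under $e^{-i\phi J_z}$. Up to a global phase this is $e^{-i\phi\mathcal N}$, where $\mathcal N$ counts the atoms in $|1\rangle$. The prior is a centered Gaussian of width $\delta\phi$. Circuits consist of arbitrary two-qubit gates with full connectivity. As in Ref. [1], atoms awaiting readout accumulate no further phase.

A *round* is a simultaneous measurement of a set of atoms, each with its own finite-outcome single-qubit measurement. The choices may depend only on earlier rounds. We compare three minimal BMSEs:

- $B_{\rm OQI}$ allows all protocols.
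- $B_1$ allows one round, with any initial state and with ancillas that undergo a fixed measurement.
- $B_2$ allows two rounds, no ancillas, and preparation depth at most $C\log N$, for a sufficiently large absolute constant $C$.

The outcomes depend only on $\theta=\phi \bmod 2\pi$. With $m(\theta)=\mathbb E[\phi|\theta]$, every estimator $\hat\phi$ therefore has

$$\text{BMSE}=B_\infty+\mathbb E\,(\hat\phi-m(\theta))^2,\qquad B_\infty=\mathbb E\,(\phi-m(\theta))^2. \tag{1}$$

Here $B_\infty$ is the phase slip plateau of Ref. [1]. At fixed $\delta\phi$ it dominates for large $N$, so we compare protocols after subtracting it. We write $|\cdot|_c$ for distance on the circle.

### Review of existing schemes

The sine state [4] can be written in binary across entangled GHZ blocks and read out by the semiclassical Fourier transform [5–7]. This attains $\pi/N$ with about $\log_2N$ rounds, and it is the closest earlier result for wide priors. Measurement-based implementations [8] also use a growing number of rounds.

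Non-adaptive GHZ cascades give Heisenberg scaling [9,10], with a numerical overhead of $2.03$ in Ref. [9]. Cascades of squeezed ensembles approach Heisenberg scaling only as the number of stages grows [11]. Results on attaining the quantum Cramér-Rao bound with local measurements [12] concern estimation near a known phase.

### Proposed scheme

Our scheme replaces the Fourier transform at readout with a weighted sum of parities. The weights come from the Fourier series of the triangle wave,

$$\sum_{\omega=1,3,5,\dots}p_\omega\sin^2\frac{\omega a}{2}=\frac a\pi\quad(0\le a\le\pi),\qquad p_\omega=\frac{8}{\pi^2\omega^2}. \tag{2}$$

This series also appears in parameter-shift rules [13]. Its useful feature here is that the coefficients are positive and sum to one. They can thus serve as fractions of an ensemble, with no atoms wasted.

Let $M=2^d$ and $W=d+1$. We divide the atoms into three registers.

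**Coarse register.** A non-adaptive GHZ cascade of $O(Nd/M)$ atoms returns an estimate $\theta_c\in[-\pi,\pi)$ (see Methods). When it succeeds, $|\theta_c-\phi|_c<\pi M/(3N)$. For every $\phi$,

$$\Pr[\text{fail}]\le2M^{-15},\qquad \mathbb E\big[|\theta_c-\phi|_c^2;\text{fail}\big]=O(M^{-13}N^{-2}). \tag{3}$$

**Label register.** This has $d$ atoms, with computational basis $|y\rangle$ and Fourier basis $F|k\rangle=M^{-1/2}\sum_{y=0}^{M-1}e^{2\pi iky/M}|y\rangle$.

**Fine register.** The rest form $K$ blocks of $W$ atoms, so that $n=KW=N(1-O(d/M))$. Each block lies in the span of $|0\rangle^{\otimes W}$ and $|1\rangle^{\otimes W}$. For each odd $\omega$, we assign the weight $\omega$ to $\lfloor Kp_\omega\rfloor$ blocks. Leftover blocks have weight zero.

Let $x_j\in\{0,1\}$ be the $\sigma_x$ parity of block $j$, let $\omega_j$ be its weight, and put $T=\sum_j\omega_jx_j$. The label and fine registers start in

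$$|\Psi\rangle=\sum_{k=1}^{M-1}c_k|\tilde k\rangle,\qquad |\tilde k\rangle=F|k\rangle\otimes e^{i\pi kT/M}|0\rangle^{\otimes n},\qquad c_k=\sqrt{\frac2M}\sin\frac{\pi k}{M}. \tag{4}$$

This state can be prepared in depth $O(\log N)$ (see Methods).

After the interrogation, we rotate the fine register about $z$ by $-\phi_0$. We measure its atoms in $\sigma_x$ and the label atoms in $\sigma_z$, and form

$$\hat\vartheta=\frac{\pi(2y+T)}{M}.$$

The estimate $\hat\phi$ is the point of $\phi_0+(M/n)(\hat\vartheta+2\pi\mathbb Z)$ nearest to $\theta_c$. Choosing $\phi_0=\theta_c$ takes two rounds. Choosing $\phi_0=0$ takes one.

### Performance of the scheme

*Claim I.* (a) For $\phi_0=\theta_c$ and $N^{1/5}\le M<2N^{1/5}$,

$$\sup_\phi\mathbb E\,|\hat\phi-\phi|_c^2\le\frac{\pi^2}{N^2}\Big(1+O(N^{-1/5}\log N)\Big). \tag{5}$$

(b) Suppose $\delta\phi\ge1/N$ and $N\delta\phi^2\to0$. For $\phi_0=0$ and $M$ within a factor of two of $(N\delta\phi^2)^{-1/3}$,

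$$\text{BMSE}\le\frac{\pi^2}{N^2}\Big(1+O\Big(\frac{\log M}{M}\Big)\Big). \tag{6}$$

*Proof.* We first show that the branches $|\tilde k\rangle$ are nearly eigenstates of $\mathcal N$, with equally spaced eigenvalues. The phase acquired by the label is diagonal in $y$ and has no effect on the outcomes. We may therefore let $\mathcal N$ count fine atoms only.

In branch $k$, the blocks are excited independently, with probabilities $\sin^2(\pi k\omega_j/2M)$. The variance of $\mathcal N$ is at most $W^2K/4$. By Eq. (2), its mean differs from $nk/M$ by at most $W\sum_\omega\min(1,Kp_\omega)\le3W\sqrt K$. Hence

$$\big\|(\mathcal N-nk/M)|\tilde k\rangle\big\|^2\le10Wn. \tag{7}$$

Put $\phi'=\phi-\phi_0$, $\vartheta=n\phi'/M$ and $\eta=|\phi'|\sqrt{10Wn}$. The state before readout is $\sum_kc_ke^{-ik\vartheta}|\tilde k,\phi'\rangle$, where

$$|\tilde k,\phi'\rangle=e^{-i\phi'(\mathcal N-nk/M)}|\tilde k\rangle$$

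lies within $\eta$ of $|\tilde k\rangle$ by Eq. (7).

The measured observable shifts the branches exactly: $e^{i\hat\vartheta}|\tilde k\rangle=|\widetilde{k+1}\rangle$. Let $S=e^{i(\hat\vartheta-\vartheta)}$ and $s^2=2-S-S^\dagger$. Orthogonality of the label states leaves only neighboring branches in $\langle S\rangle$:

$$\langle S\rangle=\sum_kc_kc_{k+1}\langle\widetilde{k+1},\phi'|e^{i\hat\vartheta}|\tilde k,\phi'\rangle.$$

Each overlap is between two unit vectors within $\eta$ of $|\widetilde{k+1}\rangle$, so its real part is at least $1-2\eta^2$. Since $\sum_kc_kc_{k+1}=\cos(\pi/M)$,

$$\langle s^2\rangle\le\pi^2/M^2+4\eta^2. \tag{8}$$

For the fourth moment, apply $s^2$ to the ideal state $\sum_kc_ke^{-ik\vartheta}|\tilde k\rangle$. The result is $2-2\cos(\pi/M)$ times that state, plus two boundary terms of norm $c_1=O(M^{-3/2})$. The actual state is within $\eta$ of the ideal one, and $\|s^2\|\le4$. Thus

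$$\langle s^4\rangle=O(M^{-3}+\eta^2). \tag{9}$$

Now suppose that $|\theta_c-\phi|<\pi M/(3N)$. Then $\epsilon=n(\hat\phi-\phi)/M$ is congruent to $\hat\vartheta-\vartheta$ modulo $2\pi$, and $|\epsilon|\le4\pi/3$. On this range, $\epsilon^2\le s^2+C's^4$ for an absolute constant $C'$. Conditioned on such a coarse outcome, Eqs. (8) and (9) give

$$\mathbb E\,(\hat\phi-\phi)^2\le\frac{\pi^2}{n^2}\Big(1+O\big(M^{-1}+M^2Wn\,\phi'^2\big)\Big). \tag{10}$$

We always have $|\hat\phi-\theta_c|\le\pi M/n$. By Eq. (3), coarse failures therefore add only $O(M^{-13}N^{-2})$ to the circular error.

For (a), replace $\phi$ by its representative nearest to $\theta_c$. On success $|\phi'|=O(M/N)$, so the total relative correction is $O(d/M+M^4d/N)$. This gives Eq. (5).

For (b), if $|\phi|\le\pi/2$, then $|\theta_c-\phi|\le3|\theta_c-\phi|_c$, and the two distances agree on success. Phases with $|\phi|>\pi/2$ contribute $e^{-\Omega(N)}$. Averaging Eq. (10) over the prior gives the relative correction $O(d/M+M^2dN\delta\phi^2)=O(d/M)$. ∎

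### Two rounds suffice for every prior width

*Claim II.* There is a sequence $\varepsilon_N\to0$ such that, for all large $N$ and every $\delta\phi>0$,

$$B_2-B_\infty\le(1+\varepsilon_N)\,(B_{\rm OQI}-B_\infty). \tag{11}$$

In particular, $B_2/B_{\rm OQI}\to1$ uniformly in the prior width.

If the claim failed, it would fail by a fixed margin along a sequence on which either $N\delta\phi\to\infty$ or $N\delta\phi$ stays bounded. Supplementary Note 1 excludes the first case by showing that

$$B_{\rm OQI}-B_\infty=(1+o(1))\,\frac{\pi^2}{N^2}\,\mathbb E\,[m'(\theta)^2], \tag{12}$$

and that the scheme of Claim I(a) attains this value. As $\delta\phi\to0$, the expectation tends to one. Claim I(b) therefore attains the OQI in a single round whenever $N^{-1}\ll\delta\phi\ll N^{-1/2}$.

In the second case, the optimal measurement need not be a Fourier measurement. We approximate the OQI by a system with a bounded number of levels and transfer its state to a small code in the first round. The code allows any logical basis to be measured in one further round. Supplementary Note 2 constructs it, and Supplementary Note 3 completes the proof.

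### One round does not suffice

*Claim III.* There is a constant $\gamma>0$ such that, at $\delta\phi=1/N$ and for all large $N$,

$$B_1\ge(1+\gamma)B_{\rm OQI}. \tag{13}$$

The proof is in Supplementary Note 4. At this width, every near-optimal state concentrates near three values of $J_z$, namely $0$ and $\pm N/2$. The estimator must couple these levels in a triangle whose amplitudes have a purely imaginary product. For a product measurement, the almost fully polarized level forces that product to be real.

### Overcoming phase slip errors

Our scheme also reaches $\pi/N$ for very wide priors if the slow atoms of Ref. [1] are available. Unlike the protocol in Claim II of that work, it needs no ancilla-controlled pulses and no collective measurement.

Let $\delta\phi\le N^A$ for a fixed $A$, and let $2^{l'}$ be the least power of two that is at least $\max(1,N\delta\phi)$. Run the cascade of the Methods on the phase $\phi/2^{l'}$, with $l'$ extra levels made of single slow atoms and $\nu=C_A\log N$ for a large constant $C_A$. This uses $O(\log^2N)$ slow atoms, none of them re-used, and $O(N^{4/5}\log N)$ other atoms.

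If $|\phi|\le2^{l'}$ and the cascade succeeds, it locates $\phi$ on the real line to within $\pi M/(3N)$, so Eq. (10) applies. The remaining event has probability at most $2^{1-\nu}+2e^{-N^2/2}$ and error $O(2^{l'}+|\phi|)$, which is negligible. The full BMSE then obeys the bound in Eq. (5).

## Discussion

For noiseless Bayesian phase estimation with Gaussian priors, logarithmic depth and single-qubit readout cost nothing asymptotically. A single feed-forward step is enough, and it cannot be dropped at all widths. The gain over Ref. [1] comes from entangling the blocks during preparation, which moves the Fourier transform ahead of the interrogation.

These statements have limits. The correction in Eq. (5) decays slowly, and we claim no advantage over Ref. [1] for tens of atoms. The code used when $N\delta\phi$ is bounded is an existence construction whose size grows very rapidly with the accuracy, so we give no rate for $\varepsilon_N$. The gap $\gamma$ is not explicit. Whether one round can attain $\pi/N$ for a prior of constant width remains open, as does the effect of decoherence.

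## Methods

### Preparing the initial state

The label state $\sum_kc_k|k\rangle$ is a sum of two product states. It can therefore be prepared by a sequence of $O(d)$ two-qubit gates [7].

Regard each block as one seed atom and $d$ helper atoms. We then proceed as follows.

1. Copy label bit $i=0,\dots,d-1$ into helper $i$ of every block, using parallel CNOT trees.
2. In block $j$, let helper $i$ control $\exp[i\pi2^i\omega_j(1-\sigma_x)/2M]$ on the seed.
3. Undo the copying, and apply CNOTs from each seed to its helpers.
4. Apply $F$ to the label.

The result is Eq. (4), in depth $O(\log K+d)=O(\log N)$.

### The coarse estimate

We use the cascade of Refs. [9,10] and derive the tail bound that we need. At each level $i=0,\dots,l$, prepare $O(\nu+l-i)$ GHZ states of $2^i$ atoms, half of them with a relative phase $\pi/2$. The total number of atoms is $O(\nu2^l)$.

The $\sigma_x$ parities estimate $\cos2^i\phi$ and $\sin2^i\phi$. By Hoeffding's inequality, the resulting angle $\beta_i$ satisfies $|\beta_i-2^i\phi|_c<\pi/3$, except with probability $2^{-\nu}8^{-(l-i)}$. Success means that this holds at every level.

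Set $\theta_0=\beta_0$, let $\theta_i$ be the solution of $2^i\theta_i\equiv\beta_i$ nearest to $\theta_{i-1}$, and output $\theta_c=\theta_l$. If levels $0,\dots,i$ succeed, induction gives $|\theta_i-\phi|_c<\pi/(3\cdot2^i)$.

In all cases $|\theta_i-\theta_{i-1}|_c\le\pi/2^i$. A first failure at level $i$ thus leaves a final error of at most $3\pi/2^i$. Summing over $i$,

$$\Pr[\text{fail}]\le2^{1-\nu},\qquad\mathbb E\big[|\theta_c-\phi|_c^2;\text{fail}\big]\le18\pi^2\,2^{-\nu}4^{-l}.$$

Taking $N/M\le2^l<2N/M$ and $\nu=15d$ gives Eq. (3).

## Supplementary Note 1. Proof of Claim II for $N\delta\phi\to\infty$

Let $p(\theta)$ be the wrapped Gaussian density and put $\kappa=\mathbb E[m'(\theta)^2]$. Differentiation gives

$$m=-\delta\phi^2\,\frac{p'}{p},\qquad m'=1-\frac{{\rm Var}(\phi|\theta)}{\delta\phi^2}.$$

Pass to a subsequence on which $\delta\phi$ converges in $[0,\infty]$. We need three regularity facts.

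1. $\|m\|_\infty^2=O(\kappa)$.
2. If $r\to0$, then $\mathbb E\sup_{|\theta'-\theta|_c\le r}m'(\theta')^2=(1+o(1))\kappa$.
3. If the circle is cut into arcs $I$ of length $r=o(\min(1,\delta\phi))$, then $\sum_Ir\,\inf_Ip\,\inf_Im'^2=(1+o(1))\kappa$.

Suppose first that $\delta\phi\to0$. Then $m$ and ${\rm Var}(\phi|\theta)$ are uniformly bounded, and the latter is $e^{-\Omega(\delta\phi^{-2})}$ on $|\theta|\le2$. Thus $m'\to1$ uniformly there, while $m'=O(\delta\phi^{-2})$ everywhere. The probability of $|\theta|>1$ is $e^{-\Omega(\delta\phi^{-2})}$, and $p$ has total variation $O(1/\delta\phi)$. All three facts follow, with $\kappa\to1$.

Otherwise, use $2\pi p=1+2\sum_{j\ge1}e^{-j^2\delta\phi^2/2}\cos j\theta$. The density converges uniformly to a positive function. Also $m/\|m\|_\infty$ converges in $C^1$ to a nonconstant function, which is $\sin\theta$ if $\delta\phi\to\infty$. The facts now follow from uniform continuity.

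**Upper bound.** Run the scheme of Claim I(a) and output $m(\hat\phi)$. On success, $|\hat\phi-\phi|_c=O(N^{-4/5})$. The mean value theorem, Eq. (5) and fact 2 bound this part of the last term in Eq. (1) by $(1+o(1))\kappa\pi^2/N^2$. Failure has probability at most $2N^{-3}$ and contributes $O(\kappa N^{-3})$ by fact 1.

**Lower bound.** We use the following result of Ref. [3]. For a uniform prior on an interval of length $r$, every $N$-atom protocol has BMSE at least $(1-o(1))\pi^2/N^2$ as $Nr\to\infty$.

Choose $r$ as in fact 3 with $Nr\to\infty$. Consider any protocol and an arc $I$ on which $m'$ has no zero. Project the estimate $\hat\phi$ onto $m(I)$ and apply $m^{-1}$. This gives an estimate $\hat\theta$ with

$$|\hat\phi-m(\theta)|\ge\inf_I|m'|\;|\hat\theta-\theta|\qquad(\theta\in I).$$

The arc therefore contributes at least $(1-o(1))\,r\inf_Ip\,\inf_Im'^2\,\pi^2/N^2$ to the last term in Eq. (1). Summing over arcs and using fact 3 proves Eq. (12), and with it Eq. (11) in this regime. ∎

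## Supplementary Note 2. Measuring any basis in one round

*Lemma.* For every $D$ and $\varepsilon>0$, there is an isometry $V$ from $\mathbb C^D$ into finitely many qubits with the following property. For every orthonormal basis of $\mathbb C^D$, some round of single-qubit measurements, followed by classical processing, reproduces the statistics of that basis on every encoded state $V\psi$, to total variation distance $O(\varepsilon)$.

*Proof.* Let the unitary $U$ map the desired basis to the standard one. We replace $U$ successively by a permutation, a diagonal unitary, and single-qubit rotations. The encoding never depends on $U$.

**Step 1: a permutation.** Let $\Omega=\mathbb F_2^{D\times2J}$ and $r=|\Omega|$. For a normalized $\psi\in\mathbb C^D$, define

$$w_k(x)=\frac1{\sqrt{2J}}\sum_{j=1}^{2J}i^j(-1)^{x_{kj}},\qquad(A\psi)(x)=\frac1{\sqrt r}\sum_kw_k(x)\psi_k.$$

The map $A$ is an isometry. Measuring every qubit of $A\psi$ in $\sigma_x$ gives a string with a single one, which lies in row $k$ with probability $|\psi_k|^2$.

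For uniform $x$, the vector $w(x)$ converges in law to a standard complex Gaussian as $J\to\infty$, and it has the same second moment. It therefore converges in the quadratic Wasserstein distance. The Gaussian is unitarily invariant. Hence, for large $J$, the laws of $w$ and $U^Tw$ are within $\varepsilon$ of each other for all $U$.

By Birkhoff's theorem, an optimal coupling of these two laws is a permutation $\tau$ of $\Omega$. It follows that

$$\|(A\psi)\circ\tau-AU\psi\|\le\varepsilon. \tag{S1}$$

**Step 2: a labeling that contains every permutation.** Give the points of $\Omega^p$ independent uniform labels $\lambda(z)\in\Omega$. A *line* consists of the $r$ points obtained by varying one coordinate $x\in\Omega$. Call it a $\tau$-line if its labels are $\tau(x+c)$ for some $c\in\Omega$.

We pack disjoint $\tau$-lines in the spirit of Rödl's nibble [14]. At stage $i=1,\dots,p$, select all $\tau$-lines in direction $i$ whose points are still uncovered. Let $u_i$ be the probability that a given point has a given label and is uncovered after stage $i$.

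The status of a point before stage $i$ depends only on labels at points sharing its coordinates $i,\dots,p$. Along a line in direction $i$, the pairs of label and status are thus independent. One label on the line fixes $c$. By induction, $u_i$ is the same for all points and labels, and

$$u_0=1/r,\qquad u_i=u_{i-1}-u_{i-1}^{\,r}.$$

So $u_i\to0$. For large $p$, the expected uncovered fraction, summed over all $r!$ permutations, is at most $\varepsilon^2/r$. Fix one labeling that achieves this bound.

Let $V_0|\ell\rangle$ be the uniform superposition of the points labeled $\ell$. Let $V_\tau|\ell\rangle$ be the uniform superposition of those that are covered by the packing for $\tau$. For small $\varepsilon$, each label has at least $r^{p-1}/2$ covered points and at most $\varepsilon^2r^{p-1}$ uncovered ones. Different labels have disjoint supports, so $\|V_0-V_\tau\|\le2\varepsilon$.

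On $V_\tau A\psi$, measure which selected line contains the point. The varying coordinate is left with amplitudes $(A\psi)(\tau(x+c))$. The shift $c$ does not affect $\sigma_x$ statistics. By Eq. (S1), measuring all qubits in $\sigma_x$ now gives the desired distribution to within $O(\varepsilon)$.

**Step 3: a diagonal unitary.** Let the bit string $f(z)$ name the selected line through $z$, with a separate value for uncovered points. Append a register $t$ in uniform superposition and apply the phase $(-1)^{t\cdot f(z)}$. Measuring $t$ in $\sigma_x$ then measures $f(z)$. The entire readout is now a diagonal unitary $e^{i\Theta(y)}$ on the string $y=(z,t)$, followed by $\sigma_x$ measurements.

**Step 4: single-qubit rotations.** This step uses the parity expansion familiar from commuting circuits [15]. Encode $y$ in the Hadamard code, with one qubit holding $a\cdot y$ for every nonzero bit string $a$. Expanding $\Theta(y)=\sum_a\hat\Theta(a)(-1)^{a\cdot y}$ turns $e^{i\Theta}$ into a product of single-qubit $z$ rotations, up to a global phase.

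For $\sigma_x$ outcomes $b_a$, the amplitude is proportional to the Hadamard transform of the logical state at $\sum_ab_aa$. Every value of this sum has equally many preimages. The sum therefore has exactly the logical $\sigma_x$ distribution. ∎

## Supplementary Note 3. Proof of Claim II for bounded $N\delta\phi$

Let $N\delta\phi\le A$. The van Trees inequality, with Fisher information at most $N^2$, gives $B_{\rm OQI}\ge\delta\phi^2/(1+A^2)$. Also $B_\infty=o(\delta\phi^2)$. It thus suffices to come within an arbitrarily small multiple of $\delta\phi^2$ of the OQI.

We use two elementary bounds. Clipping an estimator to $[-R\delta\phi,R\delta\phi]$ raises its BMSE by at most $\mathbb E[\phi^2;|\phi|>R\delta\phi]$. For a clipped estimator, changing the outcome distribution by total variation distance $\beta(\phi)$ changes the BMSE by at most $\mathbb E[\beta(\phi)(R\delta\phi+|\phi|)^2]$.

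Take the code $V$ of the Lemma for dimension $D+1$ and accuracy $\varepsilon$. Let it have $n_0$ qubits, and put $G=\lfloor(N-n_0)/D\rfloor$.

Start from an optimal protocol and clip its estimator. Replace the generator $\mathcal N$ by $G\lfloor D\mathcal N/N\rfloor$. The two generators differ in norm by at most $N/D+n_0+D$, which changes the BMSE by

$$O\!\left(R^2A\,\delta\phi^2\Big[\frac1D+\frac{n_0+D}{N}\Big]\right).$$

The evolved state now has the form $\sum_{k=0}^D\alpha_ke^{-ikG\phi}|k\rangle$. For quadratic cost, an optimal measurement of this family is an orthonormal basis [2,16]. Use that basis, and clip again.

To realize this protocol, prepare

$$\sum_{k=0}^D\alpha_k\,|1\rangle^{\otimes kG}|0\rangle^{\otimes(D-k)G}\otimes V|k\rangle.$$

This takes a circuit of size independent of $N$, followed by CNOT trees of depth $O(\log N)$. Neglecting the phase acquired by the code atoms costs at most $n_0|\phi|$ in norm.

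In the first round, measure the $D$ blocks of $G$ atoms in $\sigma_x$. The outcomes are uniform. If the block parities are $x_1,\dots,x_D$, the code is left in

$$V\sum_k(-1)^{x_1+\dots+x_k}\alpha_ke^{-ikG\phi}|k\rangle.$$

In the second round, use the Lemma to measure the optimal basis, adjusted by these known signs.

Choose $R$ large, then $D$ large, then $\varepsilon$ small, and finally let $N\to\infty$. Every error becomes an arbitrarily small multiple of $\delta\phi^2$. ∎

## Supplementary Note 4. Proof of Claim III

**An identity for the error.** Put $t=N\phi/2$ and $H=2J_z/N$. The evolution is $e^{-itH}$, the spectrum of $H$ lies in $[-1,1]$, and $t$ has variance $1/4$. Purify the initial state to $\psi$, dilate the measurement to a projective one, and write the estimator of $t$ as the observable $L/4$.

Following the variational method of Ref. [17], we purify the prior average. Take real coherent states $e_x$ with $\langle e_x|e_{x'}\rangle=e^{-(x-x')^2/8}$. With $P_x$ the spectral projectors of $H$, set

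$$\Phi=\sum_xP_x\psi\otimes e_x.$$

Gaussian integration by parts gives

$$N^2\,\text{BMSE}=1-{\rm Re}\langle L\Phi|{-iH}\Phi\rangle+\tfrac14\|L\Phi\|^2.$$

For any Hermitian $h$ on the auxiliary space, ${\rm Re}\langle L\Phi|ih\Phi\rangle=0$. Completing the square yields

$$N^2\,\text{BMSE}=1-\sum_x\mu(x)R(x)+\tfrac14\big\|L\Phi+2i(H-h)\Phi\big\|^2, \tag{S2}$$

where $\mu(x)=\|P_x\psi\|^2$ and $R(x)=\|(x-h)e_x\|^2$.

**Choice of $h$.** Let $q=e^{-1/8}$ and $0\le b\le1$. Define the orthogonal vectors

$$o=e_1-e_{-1},\qquad g=\frac{1+b}2(e_1+e_{-1})-\frac bqe_0,$$

and set $h=|o\rangle\langle g|+|g\rangle\langle o|$. With $u=b(1-q^4)$ and $c_0=(1+b)q-b/q$, we find

$$he_0=c_0(e_1-e_{-1}),\qquad he_{\pm1}=\pm\Big[e_{\pm1}-\frac uqe_0-(q^4-u)e_{\mp1}\Big]. \tag{S3}$$

Consequently,

$$R(0)=2(1-q^4)c_0^2,\qquad R(\pm1)=q^8+u^2(q^{-2}-1).$$

At $b=0$, we have $R(0)>0.61>R(1)$. At $b=1$, we have $R(0)<0.32<R(1)$. Fix $b\in(0,1)$ with $R(0)=R(1)$, and call this value $R_*$. Note that $R_*<1/2$.

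Write $he_l=\sum_kh_{kl}e_k$ for $k,l\in\{-1,0,1\}$. By Eq. (S3), $h_{kk}=k$. For $k\ne l$, the entries $h_{kl}$ and $h_{lk}$ are nonzero and have opposite signs.

**The maxima of $R$.** We show that $R(x)<R_*$ for $0<|x|<1$. Regard

$$s=\frac{2q\sinh(x/4)}x,\qquad c=(1+b)q\cosh(x/4)-\frac bq$$

as functions of $y=x^2$. Then

$$R=y+e^{-y/4}(Q_2-4Q_1),\qquad Q_1=ysc,\qquad Q_2=\|o\|^2c^2+\|g\|^2ys^2.$$

The power series of $s$ and $c$ in $y$ have positive coefficients. On $0\le y\le1$, they give

$$0.44\le s\le0.45,\qquad s'\le0.005,\qquad s''\le0.0001,$$

$$0.63\le c\le0.94,\qquad c'\le0.056,\qquad c''\le0.001.$$

Also $\|o\|^2\le0.79$, and $\|g\|\le1$ by convexity in $b$ and evaluation at $b=0,1$. These bounds imply

$$Q_1'\ge0.277,\qquad Q_1''\le0.061,\qquad Q_2'\le0.30.$$

Positivity of the coefficients further gives $Q_1\le Q_1'$ and $Q_2,Q_2''\ge0$. Therefore

$$e^{y/4}\frac{d^2R}{dy^2}=\Big(\partial_y^2-\tfrac12\partial_y+\tfrac1{16}\Big)(Q_2-4Q_1)\ge\tfrac74Q_1'-4Q_1''-\tfrac12Q_2'>0.09.$$

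Thus $R$ is strictly convex in $y$, and its maximum on $[-1,1]$ is attained exactly at $x=-1,0,1$.

**The OQI.** Equation (S2) gives $N^2B_{\rm OQI}\ge1-R_*$. By Eq. (S3), there is a unique probability vector $(\mu_{-1},\mu_0,\mu_1)$ satisfying

$$h_{kl}\mu_l=-h_{lk}\mu_k\qquad(k\ne l), \tag{S4}$$

and all its entries are positive. On $\mathbb C^3$, define

$$H_0|k\rangle=k|k\rangle,\qquad L_0|k\rangle=2i\sum_{l\ne k}h_{kl}\sqrt{\mu_l/\mu_k}\,|l\rangle.$$

Equation (S4) makes $L_0$ Hermitian. For $\psi=\sum_k\sqrt{\mu_k}|k\rangle$ and $L=L_0$, the last term of Eq. (S2) vanishes. This protocol is available for even $N$. For odd $N$, use the eigenvalue $1/N$ in place of $0$. By continuity,

$$N^2B_{\rm OQI}\to1-R_*.$$

**Near-optimal protocols.** Suppose Claim III is false. Then some sequence of one-round protocols has $N^2\,\text{BMSE}\to1-R_*$.

Dilate each single-qubit measurement on its own site. Let $\Pi_j$ be the rank-one projector onto the image of $|1\rangle$ at site $j$. We may take

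$$H=\frac1N\sum_j(2\Pi_j-1),$$

which generates the correct evolution on the physical subspace. The observable $L$ is a real function of the local outcomes and of the ancilla outcome.

By Eq. (S2), the last term of that equation tends to zero. Along a subsequence, $\mu$ also converges weakly to a probability vector $(\mu_k)$ on $\{-1,0,1\}$.

Let $\{e^k\}$ be the dual basis in the span of $e_{-1},e_0,e_1$, and put

$$\chi_k=(1\otimes\langle e^k|)\Phi=\sum_x\langle e^k|e_x\rangle P_x\psi.$$

The function $\langle e^k|e_x\rangle$ is continuous in $x$ and equals $\delta_{kx}$ at the three points. Hence

$$\langle\chi_k|\chi_l\rangle\to\mu_k\delta_{kl},\qquad\|(H-k)\chi_k\|\to0.$$

Applying $\langle e^k|$ to the vanishing vector in Eq. (S2) gives, in norm,

$$L\chi_k=2i\sum_{l\ne k}h_{kl}\chi_l+o(1).$$

Since $L$ is Hermitian, the limiting weights satisfy Eq. (S4).

Define $\mathcal J|k\rangle=\chi_k/\sqrt{\mu_k}$. Then $\mathcal J^\dagger\mathcal J\to1$, while $H\mathcal J-\mathcal JH_0$ and $L\mathcal J-\mathcal JL_0$ tend to zero. Duhamel's formula gives

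$$\|e^{iaL}\mathcal J-\mathcal Je^{iaL_0}\|\le|a|\,\|L\mathcal J-\mathcal JL_0\|,$$

so no bound on $\|L\|$ is needed. For $\chi=\mathcal J|1\rangle$ and fixed real $a$, it follows that

$$\langle\chi|\cos(aL)\,H\sin(aL)|\chi\rangle\to\langle1|\cos(aL_0)\,H_0\sin(aL_0)|1\rangle. \tag{S5}$$

**The contradiction.** The matrix $L_0$ has zero diagonal and nonzero, purely imaginary off-diagonal entries. The imaginary part of the right side of Eq. (S5) is

$$\frac{a^3}2\,{\rm Im}\big[(L_0)_{1,0}(L_0)_{0,-1}(L_0)_{-1,1}\big]+O(a^5).$$

This is nonzero for small $a>0$.

The left side, however, is asymptotically real. For a real function $f$, we have $\Pi_jf(L)\Pi_j=\Pi_j\otimes f_j$, where $f_j$ is a real function of the outcomes away from site $j$. Any two such operators commute. Therefore $\Pi_j\cos(aL)\Pi_j\sin(aL)\Pi_j$ is Hermitian, and

$$\big|{\rm Im}\langle\chi|\cos(aL)\Pi_j\sin(aL)|\chi\rangle\big|\le2\|\chi\|\,\|(1-\Pi_j)\chi\|.$$

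The average of the right side over $j$ tends to zero by the Cauchy-Schwarz inequality, because

$$\frac1N\sum_j\|(1-\Pi_j)\chi\|^2=\tfrac12\langle\chi|(1-H)|\chi\rangle\to0.$$

The identity term in $H$ contributes a real number. The imaginary part of the left side of Eq. (S5) thus tends to zero, a contradiction. ∎

## References

[1] S. Direkci, R. Finkelstein, M. Endres and T. Gefen, arXiv:2407.06006.

[2] K. Macieszczak, M. Fraas and R. Demkowicz-Dobrzański, New J. Phys. **16**, 113002 (2014).

[3] W. Górecki, R. Demkowicz-Dobrzański, H. M. Wiseman and D. W. Berry, Phys. Rev. Lett. **124**, 030501 (2020).

[4] A. Luis and J. Peřina, Phys. Rev. A **54**, 4564 (1996); D. W. Berry and H. M. Wiseman, Phys. Rev. Lett. **85**, 5098 (2000).

[5] R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. **76**, 3228 (1996).

[6] D. W. Berry *et al.*, Phys. Rev. A **80**, 052114 (2009).

[7] P. Najafi, P. C. S. Costa and D. W. Berry, arXiv:2303.12503.

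[8] N. Friis *et al.*, arXiv:1610.09999.

[9] B. L. Higgins *et al.*, New J. Phys. **11**, 073023 (2009).

[10] F. Belliardo and V. Giovannetti, arXiv:2007.02994.

[11] L. Pezzè and A. Smerzi, Phys. Rev. Lett. **125**, 210503 (2020); T. G. Thurtell and A. Miyake, arXiv:2603.14095.

[12] S. Zhou, C.-L. Zou and L. Jiang, Quantum Sci. Technol. **5**, 025005 (2020); J.-X. Liu, J. Yang, H.-L. Shi and S. Yu, arXiv:2310.00285.

[13] L. Banchi, D. Branford and C. Waghela, arXiv:2510.05289.

[14] V. Rödl, European J. Combin. **6**, 69 (1985).

[15] D. Shepherd and M. J. Bremner, Proc. R. Soc. A **465**, 1413 (2009).

[16] S. D. Personick, IEEE Trans. Inf. Theory **17**, 240 (1971).

[17] B. M. Escher, L. Davidovich, N. Zagury and R. L. de Matos Filho, Phys. Rev. Lett. **109**, 190404 (2012).
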